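\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Maker}{\textsc{Maker}}
\newcommand{\Breaker}{\textsc{Breaker}}
\newcommand{\gnc}{\mathcal{G}(n,c/n)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xs}{\mathrm{exc}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poisson}{\mathrm{Poisson}}
\newcommand{\eps}{\varepsilon}

\title{Component Games on Random Graphs:\\ A Short Proof of the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ component game, \Maker{} and \Breaker{} take one and $b$ edges of a graph per turn, respectively, and \Maker{} wants to own a large connected subgraph. Hod, Krivelevich, M\"uller, Naor and Wormald proved that on $\gnc$ this game has a phase transition at $c_{b+2}$, the threshold for the $(b+2)$-core. With high probability, \Breaker{} can keep all of \Maker's components of size $o(\log^3 n)$ if $c<c_{b+2}$, and \Maker{} can reach size $\Omega(n)$ if $c>c_{b+2}$.

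We give a short, self-contained proof of both statements, and improve the first bound to $O(\log n)$. The main new step is deterministic. If the small sets of a graph are sparse, and many edges must be deleted to destroy its $(b+2)$-core, then it has a subgraph in which \Maker{} wins by growing a tree arbitrarily. As a result, no information about the degrees or the local structure of the core is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $b$ be a positive integer. A $(1:b)$ \Maker--\Breaker{} game on $G$ is played in alternating moves, until no edge is left unclaimed. In each of her moves \Maker{} claims one new edge. In each of his moves \Breaker{} claims $b$ new edges, or all that remain if there are fewer. In the \emph{component game}, the score is the number of vertices in a largest connected component of \Maker's final graph. She wants it high and he wants it low, and $s_b^*(G)$ denotes the score under optimal play. All our bounds hold whichever player starts.

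Our board is the binomial random graph $\gnc$, where $b$ and $c>0$ are constants. An event holds \emph{with high probability} (WHP) if its probability tends to $1$ as $n\to\infty$.

\subsection{Previous results}

The classical question is whether \Maker{} can connect all the vertices. Lehman~\cite{Leh} answered it for $b=1$ on every graph. On $K_n$ the critical value of $b$ is $(1+o(1))n/\log n$, by results of Chv\'atal and Erd\H{o}s~\cite{CE} and of Gebauer and Szab\'o~\cite{GS}. For smaller components, Bednarska and \L uczak~\cite{BL} found a phase transition of $s_b^*(K_n)$ near $b=n$, and Hod and Naor~\cite{HN} found one for random $d$-regular graphs at $b=d-2$.

On $\gnc$ the transition is governed by cores.

\begin{defn*}
The \emph{$k$-core} of a graph is the union of all its subgraphs of minimum degree at least $k$. It may be empty.
\end{defn*}

Fix $k\ge3$ and write $\Psi(\mu)=\Pr[\Poisson(\mu)\ge k-1]$. Pittel, Spencer and Wormald~\cite{PSW} showed that a nonempty $k$-core appears in $\gnc$ when $c$ passes
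\begin{equation}\label{eq:ck}
c_k=\inf_{\mu>0}\frac{\mu}{\Psi(\mu)}.
\end{equation}
Hod, Krivelevich, M\"uller, Naor and Wormald~\cite{HKMNW} proved that WHP $s_b^*(\gnc)$ is $o(\log^3n)$ for $c<c_{b+2}$ and $\Omega(n)$ for $c>c_{b+2}$. We know of no other proof of this theorem.

Most of the work in~\cite{HKMNW} is on \Maker's side, and it has three parts. A multi-type exploration of the core locates a special tree. An opening game on that tree gains her many vertices of degree above $b+2$. Finally, an enumeration of subgraphs with small boundary, based on the degree sequence of the core, shows that she cannot be stopped early after this opening. \Breaker's side combines an invariant for \Maker's components with the degree distribution of the partly peeled graph and the Molloy--Reed criterion~\cite{MR}.

\subsection{Our results}

We prove the theorem of~\cite{HKMNW} with a stronger bound below the threshold.

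\begin{thm}\label{thm:breaker}
If $b\ge1$ and $c<c_{b+2}$ are fixed, then WHP $s_b^*(\gnc)=O(\log n)$.
\end{thm}

\begin{thm}\label{thm:maker}
If $b\ge1$ and $c>c_{b+2}$ are fixed, then WHP $s_b^*(\gnc)=\Omega(n)$.
\end{thm}

From now on $k=b+2$. Each theorem follows from a deterministic lemma about the game and a statement about the random graph. For \Breaker, the statement concerns the \emph{peeling process}
\[
V_0=V(G),\qquad V_{i+1}=\{v\in V_i: v\text{ has at least $k$ neighbours in }V_i\}.
\]
These sets decrease to the vertex set of the $k$-core. Call a vertex set \emph{connected} if it induces a connected subgraph.

\begin{thm}\label{thm:shatter}
Fix $c<c_k$ and let $\ell=\lceil\log n\rceil$. There are constants $t,C\ge1$ such that WHP every connected set $U$ of $\ell$ vertices in $\gnc$ satisfies:
\begin{enumerate}
\item[(a)] $U\not\subseteq V_t$;
\item[(b)] at most $C\ell$ vertices lie within distance $kt$ of $U$.
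\end{enumerate}
\end{thm}

Shattering into components of size $O(\log n)$, as in part~(a), is known from the work of Achlioptas and Molloy~\cite{AM}; see~\cite[Proposition~3]{Gao}. We prove both parts directly, from a single coupling. The way \Breaker{} exploits them, by orienting the board and confining \Maker{} to directed trees, is adapted from Hod and Naor~\cite{HN}.

For \Maker, we measure how hard it is to destroy the core.

\begin{defn*}
Let $D(G)$ be the least number of edges whose deletion from $G$ leaves a graph with an empty $k$-core.
\end{defn*}

\begin{thm}\label{thm:robust}
Fix $c>c_k$. There is a constant $\gamma>0$ such that WHP $D(\gnc)>\gamma n$.
\end{thm}

This follows by a union bound once we know that an empty core is exponentially unlikely, and we prove that with the exponential clocks of Janson and Luczak~\cite{JL}. The main simplification is Lemma~\ref{lem:maker}, which turns a lower bound on $D$ into a strategy. Together, these two facts replace all three parts of the argument for \Maker{} in~\cite{HKMNW}.

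Section~\ref{sec:prelim} fixes notation and records a standard sparsity lemma. Theorems~\ref{thm:breaker} and~\ref{thm:maker} are deduced in Sections~\ref{sec:breaker} and~\ref{sec:maker}. Section~\ref{sec:background} sets up two random processes, which are used in Section~\ref{sec:proofs} to prove Theorems~\ref{thm:shatter} and~\ref{thm:robust}. We take~\eqref{eq:ck} as the definition of $c_k$, and assume no result about cores or games.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a vertex set $U$ in a graph $H$, let $E_H(U)$ be the set of edges with both ends in $U$, and let $\partial_HU$ be the set of edges with exactly one end in $U$. The \emph{excess} of $U$ is $\xs_H(U)=|E_H(U)|-|U|$. In a multigraph, a loop adds two to the degree. An edge is \emph{free} while neither player owns it. Logarithms are natural, and $n$ is large whenever needed.

We use two standard inequalities. The Chernoff bound gives $\Pr[X\ge x]\le(e\,\E X/x)^x$ for a binomial variable $X$ and $x>0$. The bounded differences inequality~\cite{McD} states that if $Y$ is a function of $N$ independent variables, and changing any one of them changes $Y$ by at most $d$, then
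\begin{equation}\label{eq:mcd}
\Pr[|Y-\E Y|\ge x]\le2\exp\left(-\frac{2x^2}{Nd^2}\right)\qquad\text{for all }x>0.
\end{equation}

\subsection{Local structure of $\gnc$}

Small sets in a sparse random graph have small excess. This is well known (see, e.g.,~\cite[Proposition~1]{Kri}), and we include the proof.

\begin{lem}\label{lem:sparse}
For all $c,\eta>0$ there is $\eps>0$ such that WHP every set $U$ of at most $\eps n$ vertices in $G\sim\gnc$ satisfies $\xs_G(U)\le\eta|U|$.
\end{lem}

\begin{proof}
A set of $u$ vertices spans at most $cu^2/n$ edges in expectation. By the Chernoff bound, the probability that some such set violates the inequality is at most
\[
\left(\frac{en}{u}\right)^u\left(\frac{ecu}{n}\right)^{(1+\eta)u}
=\left(e(ec)^{1+\eta}\left(\frac un\right)^{\eta}\right)^u.
\]
If $\eps$ is small, this is at most $2^{-u}$ for all $1\le u\le\eps n$. It also tends to $0$ for each fixed $u$, so the sum over $u$ is $o(1)$.
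\end{proof}

\section{His Strategy}\label{sec:breaker}

\begin{lem}\label{lem:breaker}
Let $G$ have an empty $k$-core and let $t\ge1$ be an integer. \Breaker{} can ensure that the vertex set $\Gamma$ of each of \Maker's components contains a connected set $\Gamma_0$ such that
\begin{enumerate}
\item[(i)] $|\Gamma_0|=1$ or $\Gamma_0\subseteq V_t$;
\item[(ii)] every vertex of $\Gamma$ is within distance $kt$ of $\Gamma_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The layers $L_i=V_i\setminus V_{i+1}$ partition $V(G)$, and each vertex of $L_i$ has at most $k-1$ neighbours in $V_i$. So we can greedily find a proper colouring of $G[L_i]$ with the colours $ki,\dots,ki+k-1$. Together these form a proper colouring $h$ of $G$. Direct every edge towards its end of larger colour. The out-neighbours of a vertex of $L_i$ lie in $V_i$, so all out-degrees are at most $k-1=b+1$.

Whenever \Maker{} claims an edge directed out of a vertex $v$, \Breaker{} claims all the free edges directed out of $v$. There are at most $b$ of them, and his other choices are arbitrary. Thus \Maker{} owns at most one edge out of each vertex.

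Starting at any vertex, follow her edges forwards. The colour increases at each step, so the walk ends. The two ends of any of her edges lead to the same final vertex. Hence all of $\Gamma$ leads to a single vertex $z$, which has the largest colour in $\Gamma$. Put
\[
\Gamma_0=\{z\}\cup\{v\in\Gamma:h(v)\ge kt\}.
\]
A walk that starts in $\Gamma_0$ stays there, so $\Gamma_0$ is connected. Property~(i) holds because $h(v)\ge kt$ exactly when $v\in V_t$. Property~(ii) holds because within $kt$ steps a walk either ends or reaches a colour of at least $kt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
Assume that $G$ satisfies the conclusions of Theorem~\ref{thm:shatter} and of Lemma~\ref{lem:sparse} with $\eta=1/3$. By~(a), every connected subset of $V_t$ has fewer than $\ell$ vertices. A component of the $k$-core would be such a set, with excess at least half its size. So the $k$-core is empty, and \Breaker{} can play as in Lemma~\ref{lem:breaker}.

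Consider a component of \Maker's graph whose vertex set $\Gamma$ has size at least $\ell$. By~(i) we have $|\Gamma_0|<\ell$, so $\Gamma_0$ extends to a connected set $U\subseteq\Gamma$ of exactly $\ell$ vertices. Now (ii) and~(b) give $|\Gamma|\le C\ell$.
\end{proof}

\section{Her Strategy}\label{sec:maker}

\Maker{} uses the tree strategy of~\cite{HN}: she repeatedly claims any free edge leaving her current tree. As explained in~\cite{HKMNW}, this may fail quickly when played in the whole $k$-core. We let her play in a minimal subgraph on which $D$ is large instead. Passing to a minimal dense subgraph is a familiar way to obtain expansion, and Krivelevich~\cite{Kri} applied it to locally sparse graphs. Here $D$ takes the place of the number of edges.

We need one property of $D$. For every vertex $v$ of a graph $H$,
\begin{equation}\label{eq:delete}
D(H)\le D(H-v)+\max\{0,\deg_H(v)-k+1\}.
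\end{equation}
To see this, delete an optimal set of edges for $H-v$, and enough edges at $v$ to bring its degree below $k$. The $k$-core of what remains avoids $v$, and is therefore empty.

\begin{lem}\label{lem:maker}
Let $G$ be a graph on $n$ vertices and let $\eta,N>0$. Suppose that $D(G)>2\eta n+b$, and that $\xs_G(U)\le\eta|U|$ whenever $|U|\le N$. Then \Maker{} can build a tree with more than $N$ vertices.
\end{lem}

\begin{proof}
Let $G'$ be the graph of free edges just before her first move. Then $D(G')\ge D(G)-b>2\eta n$. Among the induced subgraphs $H$ of $G'$ with $D(H)>2\eta|V(H)|$, choose one with the fewest vertices. Then $H$ is nonempty, and by minimality
\begin{equation}\label{eq:minimal}
D(H)-D(H-U)>2\eta|U|\qquad\text{for every nonempty }U\subseteq V(H).
\end{equation}
Taking $|U|=1$ and comparing with~\eqref{eq:delete}, we see that $H$ has minimum degree at least $k$.

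\Maker{} starts from any vertex $v_1$ of $H$. For as long as she can, she claims a free edge of $H$ joining her tree to a new vertex. Let $U=\{v_1,\dots,v_u\}$ be the vertex set of her tree when she is stopped, listed in order of arrival. She has made $u-1$ moves, \Breaker{} has replied at most $u-1$ times, and he owns all of $\partial_HU$. Hence
\[
|\partial_HU|\le b(u-1).
\]

Remove $v_1,\dots,v_u$ from $H$ in this order, applying~\eqref{eq:delete} each time. Removing $v_1$ lowers $D$ by at most $\deg_H(v_1)-k+1$. Each later $v_i$ has already lost its parent in the tree, so its removal lowers $D$ by at most $\max\{0,\deg_H(v_i)-k\}=\deg_H(v_i)-k$. Therefore
\begin{align*}
D(H)-D(H-U)&\le1+\sum_{i=1}^u\bigl(\deg_H(v_i)-k\bigr)\\
&=1+2|E_H(U)|+|\partial_HU|-(b+2)u\\
&\le2\,\xs_H(U)+1-b\;\le\;2\,\xs_G(U).
\end{align*}
With~\eqref{eq:minimal} this gives $\xs_G(U)>\eta|U|$, and so $|U|>N$.
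\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
Take $\gamma$ from Theorem~\ref{thm:robust}, put $\eta=\gamma/3$, and take $\eps$ from Lemma~\ref{lem:sparse}. Then WHP $\gnc$ satisfies the hypotheses of Lemma~\ref{lem:maker} with $N=\eps n$.
\end{proof}

\section{Probabilistic Background}\label{sec:background}

\subsection{Exploring $\gnc$ from a set}\label{sec:bfs}

Given a vertex set $U$, run a breadth-first search in $G\sim\gnc$, starting with all of $U$ discovered and queued in a fixed order. When a vertex is processed, its undiscovered neighbours become its children and join the end of the queue. This produces a forest $F(U)$, with one tree $F_u$ rooted at each $u\in U$. The depth of a vertex in the forest is its distance from $U$ in $G$.

Let $\cT_\lambda$ be the Galton--Watson tree with $\Poisson(\lambda)$ offspring.

\begin{claim}\label{clm:couple}
The forest $F(U)$ is independent of $G[U]$. For fixed $\lambda>c$ and large $n$, the trees $F_u$ can be coupled with $|U|$ independent copies of $\cT_\lambda$ so that each is a subtree of its copy, with the same root.
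\end{claim}

\begin{proof}
The search never examines a pair inside $U$, and it examines no pair twice. Given the past, the number of children of the vertex being processed is $\Bin(n',c/n)$ for some $n'\le n$. This is stochastically dominated by $\Poisson(\lambda)$, since $c/n\le1-e^{-\lambda/n}$. Make up the difference with artificial children, each the root of a fresh copy of $\cT_\lambda$.
\end{proof}

We also use the usual branching recursion for cores~\cite{PSW,Rio}. In a rooted tree, call every vertex \emph{$0$-rich}, and call a vertex \emph{$(j+1)$-rich} if at least $k-1$ of its children are $j$-rich. The probability $\beta_j$ that the root of $\cT_\lambda$ is $j$-rich satisfies $\beta_0=1$ and $\beta_{j+1}=\Psi(\lambda\beta_j)$. If $\lambda<c_k$, then $\Psi(\lambda x)<x$ for all $x>0$ by~\eqref{eq:ck}. In that case $\beta_j$ decreases to a fixed point of $x\mapsto\Psi(\lambda x)$, and so
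\begin{equation}\label{eq:beta}
\lim_{j\to\infty}\beta_j=0.
\end{equation}

\subsection{The configuration model with clocks}\label{sec:clocks}

Let $\cM(n,m)$ be the multigraph on $n$ vertices with $m$ edges whose $2m$ ends are independent uniform vertices. By symmetry, we may generate it by placing $2m$ labelled half-edges at independent uniform vertices and then pairing them by a uniform perfect matching.

Following Janson and Luczak~\cite{JL}, we reveal the matching in continuous time. Each half-edge gets an independent clock, which rings once, at an exponential time of rate~$1$. Starting at time $0$, repeat these two steps until all half-edges are matched.
\begin{enumerate}
\item Choose a vertex with the smallest positive number of unmatched half-edges, and \emph{activate} one of them. Break ties by labels.
\item Wait until the clock of some other unmatched half-edge rings, and match that half-edge to the active one.
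\end{enumerate}
By memorylessness, the partner in step~2 is uniform among the other unmatched half-edges, given the placement and the past. So the matching is uniform, and the result is $\cM(n,m)$.

\begin{claim}\label{clm:death}
The number $R(\tau)$ of edges still to be formed at time $\tau$ is stochastically dominated by $1+\Bin(m-1,e^{-2\tau})$.
\end{claim}

\begin{proof}
When $R=j$, there are $2j-1$ competing clocks. So $R-1$ starts at $m-1$ and drops from $i$ to $i-1$ at rate $2i+1$. The number of survivors among $m-1$ independent exponential lifetimes of rate $2$ makes the same drop at the slower rate $2i$.
\end{proof}

\section{Probabilistic Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:shatter}: peeling shatters the graph}

Fix $\lambda\in(c,c_k)$ and put $K=e^2(1+c)$. By Cayley's formula and $n\le e^\ell$, the expected number of connected $\ell$-sets in $G\sim\gnc$ is at most
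\[
\binom n\ell\ell^{\ell-2}\left(\frac cn\right)^{\ell-1}\le ne^\ell c^{\ell-1}\le K^\ell.
\]
Recall that $F(U)$ is independent of $G[U]$. So if a property of $F(U)$ has probability at most $(2K)^{-\ell}$ for each fixed $\ell$-set $U$, then WHP it holds for no connected $\ell$-set. We apply this twice, using Claim~\ref{clm:couple} both times.

First, use~\eqref{eq:beta} to choose $t\ge1$ with $\lambda\beta_{t-1}\le(4K)^{-4}$. Call a rooted tree \emph{deep} if its root has a $(t-1)$-rich child. This property is preserved when the tree is enlarged, and $\cT_\lambda$ has it with probability at most $\lambda\beta_{t-1}$. Thus the probability that at least $\ell/4$ of the trees $F_u$ are deep is at most $2^\ell(\lambda\beta_{t-1})^{\ell/4}\le(2K)^{-\ell}$. Hence WHP
\begin{equation}\label{eq:few}
\text{for every connected $\ell$-set $U$, fewer than $\ell/4$ trees of $F(U)$ are deep.}
\end{equation}

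Second, let $Z_j$ count the vertices of depth at most $j$ in $\cT_\lambda$, and let $g_j=\E e^{Z_j}$. These numbers are finite, since $g_0=e$ and $g_{j+1}=\exp(1+\lambda(g_j-1))$. Put $C=\log(2Kg_{kt})$. By Markov's inequality, $F(U)$ has more than $C\ell$ vertices of depth at most $kt$ with probability at most $g_{kt}^{\,\ell}e^{-C\ell}=(2K)^{-\ell}$. This proves~(b).

For~(a), assume~\eqref{eq:few} and the conclusion of Lemma~\ref{lem:sparse} with $\eta=1/(2t+9)$. Suppose that $U\subseteq V_t$ is a connected $\ell$-set, and let $T$ be a spanning tree of $G[U]$. Call an edge of $G$ \emph{stray} if it lies outside the tree $T\cup F(U)$ and has an end at distance less than $t$ from $U$.

There are fewer than $\ell/8$ stray edges. Otherwise take $q=\lceil\ell/8\rceil$ of them, and let $W$ consist of $U$, the ends of these edges, and the ancestors of these ends in $F(U)$. Then $|W|\le\ell+2tq\le(2t+8)q=O(\log n)$. Moreover, $G[W]$ contains a spanning tree and $q$ further edges, so $\xs_G(W)\ge q-1>\eta|W|$ for large $n$. This contradicts Lemma~\ref{lem:sparse}.

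It follows that fewer than $\ell/4$ of the trees $F_u$ meet a stray edge. At least $\ell/2$ vertices of $T$ have degree at most $2$ in $T$, since its degrees are positive and sum to less than $2\ell$. So there are at least $\ell/4$ vertices $u\in U$ such that $\deg_T(u)\le2$ and $F_u$ meets no stray edge. We show that each such $F_u$ is deep, contradicting~\eqref{eq:few}.

By induction on $j=0,\dots,t-1$, every vertex of $F_u$ that has depth $t-j$ and lies in $V_j$ is $j$-rich. Indeed, for $j\ge1$ such a vertex has at least $k$ neighbours in $V_{j-1}$. None of its edges is stray, so at least $k-1$ of these neighbours are its children, and they are $(j-1)$-rich. Finally, $u\in V_t$ has at least $k\ge3$ neighbours in $V_{t-1}$, and at most two of them are joined to it in $T$. So one of them is a child of $u$, and this child is $(t-1)$-rich. \qed

\subsection{Proof of Theorem~\ref{thm:robust}: the core is hard to destroy}

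\begin{lem}\label{lem:exp}
Fix $\lambda>c_k$ and let $m=\lfloor\lambda n/2\rfloor$. There is $a>0$ such that, for large $n$, the $k$-core of $\cM(n,m)$ is empty with probability at most $e^{-an}$.
\end{lem}

\begin{proof}
By~\eqref{eq:ck} there is $\mu>0$ with $\mu<\lambda\Psi(\mu)$. Then $\theta=\mu/\lambda$ satisfies $\theta<\Psi(\lambda\theta)<1$. Generate the multigraph as in Section~\ref{sec:clocks}, and put $\tau=\log(1/\theta)$. Call a half-edge \emph{late} if its clock rings after time $\tau$, which happens with probability $\theta$. Call a vertex \emph{heavy} if it has at least $k$ late half-edges, and let $Y$ count the late half-edges at heavy vertices.

We claim that if the $k$-core is empty, then $Y\le2R(\tau)$. Up to time $\tau$, a late half-edge can be matched only after being activated. Suppose that step~1 chooses a heavy vertex by time $\tau$, and consider the first such choice. The chosen vertex still has at least $k$ unmatched half-edges. By the rule of step~1, so does every vertex that has any. The edges formed from then on make up a subgraph of minimum degree at least $k$, which is a contradiction. Thus all the half-edges counted by $Y$ are unmatched at time $\tau$, and the claim follows.

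A half-edge is counted by $Y$ when it is late and shares its vertex with at least $k-1$ other late half-edges. So
\[
\E Y=2m\theta\,\Pr[\Bin(2m-1,\theta/n)\ge k-1]=\bigl(\lambda\theta\,\Psi(\lambda\theta)+o(1)\bigr)n.
\]
Changing the vertex and the clock of one half-edge changes $Y$ by at most $k$. On the other hand, by Claim~\ref{clm:death}, $2R(\tau)$ is dominated by $2+2\,\Bin(m-1,\theta^2)$, whose mean is $(\lambda\theta^2+o(1))n$. Fix $y$ with $\lambda\theta^2<y<\lambda\theta\,\Psi(\lambda\theta)$. Applying~\eqref{eq:mcd} to $Y$ and to the binomial variable, we get
\[
\Pr[Y\le2R(\tau)]\le\Pr[Y\le yn]+\Pr[2R(\tau)\ge yn]=e^{-\Omega(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Fix $\lambda\in(c_k,c)$, and take $m$ and $a$ from Lemma~\ref{lem:exp}. Choose $\gamma>0$ so small that $\lambda/2+\gamma<c/2$ and $\gamma\log(ec/\gamma)<a$. Put $r=\lceil\gamma n\rceil$ and $m'=m+r$, so that $m'\le cn/2$ for large $n$.

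If $D(\cM(n,m'))\le r$, then some $m$ of the $m'$ edges form a multigraph with an empty $k$-core. The edges are independent, so each fixed choice of $m$ of them is distributed as $\cM(n,m)$. Hence
\[
\Pr[D(\cM(n,m'))\le r]\le\binom{m'}{r}e^{-an}\le\left(\frac{ec}{\gamma}\right)^re^{-an}=o(1).
\]

It remains to change the model. Given the earlier edges, each edge of $\cM(n,m')$ is a loop or a repetition with probability at most $1/n+2m'/n^2\le(1+c)/n$. So $\cM(n,m')$ is simple with probability at least $(1-(1+c)/n)^{cn/2}=\Omega(1)$. Conditioned on being simple, it is a uniform graph with $m'$ edges, and therefore such a graph WHP has $D>r$. Finally, $\gnc$ WHP has at least $m'$ edges, and given this, $m'$ of them chosen at random form a uniform graph with $m'$ edges. Adding edges cannot decrease $D$, so WHP $D(\gnc)>r\ge\gamma n$.
\end{proof}

\end{document}
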